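# Strong pure infiniteness of crossed products without outerness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchberg and Sierakowski proved that an exact, residually properly outer, $G$-separating action has a strongly purely infinite reduced crossed product. We show that outerness can be dropped entirely for virtually abelian groups, and on the centre of any exact group. We also show that the hypotheses are needed only on a normal subgroup with exact quotient. In particular, strong pure infiniteness is preserved by reduced crossed products by arbitrary actions of exact groups.

## 1. Introduction

Groups are discrete, ideals are closed and two-sided, and $\otimes$ is the minimal tensor product. For an action $\alpha$ of $G$ on $A$, a *monomial of degree $g$* is an element of $Au_g\subseteq A\rtimes_rG$.

A C\*-algebra $B$ is *strongly purely infinite* (s.p.i.) if for all $a,b\in B_+$ and $\varepsilon>0$ there are $s,t\in B$ such that $s^*a^2s-a^2$, $t^*b^2t-b^2$ and $s^*abt$ have norm less than $\varepsilon$ [KR2, KS1].

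An inclusion $A\subseteq B$ has the *diagonalization property* (D) if for all $a_1,a_2\in A_+$, $c\in B$ and $\varepsilon>0$ there are $s_1,s_2\in B$ with
$$\|s_i^*a_is_i-a_i\|<\varepsilon\quad(i=1,2),\qquad \|s_1^*cs_2\|<\varepsilon. \tag{1}$$
The algebra $B$ is s.p.i. if and only if $B\subseteq B$ has (D) [KS1, Remark A.7].

An action is *separating* ("$G$-separating" in [KS1]) if (1) can be solved by monomials whenever $c\in A$. This implies (D) for $A\subseteq A\rtimes_rG$ [KS1, Proposition 4.5]. A group element is *residually properly outer* if it is properly outer on every nonzero quotient of $A$ by an ideal invariant under the acting group.

### Previous results

The main theorem of [KS1] states that $A\rtimes_rG$ is s.p.i. if $A$ is separable or commutative, the action is exact and separating, and every $g\ne1$ is residually properly outer. The same paper shows that "separating" can be replaced by the necessary condition (D). Kwaśniewski and Meyer [KM] extended this to essentially exact, residually aperiodic inverse semigroup actions. Further pure infiniteness criteria appear in [KMP]. All of these assume a residual freeness condition, which forces every ideal of the crossed product to come from $A$.

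The results I know of that assume no freeness concern special cases:

- trivial actions of exact groups [KS2, Theorem 1.3];
- finite groups acting on purely infinite algebras with finitely many ideals, or with a composition series of such algebras [PP1];
- amenable groups, or amenable actions, on simple nuclear algebras [Sz, Ga].

Pasnicu and Phillips [PP1, PP2] suggested that crossed products by arbitrary discrete groups should preserve pure infiniteness. They noted that this was unknown even for finite groups. A recent preprint [OA] proves that purely infinite algebras are s.p.i. That identifies the two properties, but does not decide when a crossed product has them.

### New results

**Theorem 1.1.** Let $G$ act on a C\*-algebra $A$. Let $N$ be a normal subgroup such that $G/N$ is exact and the action of $N$ is separating. Then $A\rtimes_rG$ is s.p.i. in each of the following cases.

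1. $N$ is virtually abelian.
2. $A$ is separable, $N$ is exact, and every non-central element of $N$ is residually properly outer for the action of $N$.
3. $A$ is separable or commutative, the action of $N$ is exact, and every $g\in N\setminus\{1\}$ is residually properly outer for it.

The theorem of [KS1] is case 3 with $N=G$. Theorem 1.1 follows from that theorem and the next two.

**Theorem 1.2.** If $A$ is s.p.i. and $G$ is exact, then $A\rtimes_rG$ is s.p.i. for every action of $G$ on $A$.

**Theorem 1.3.** Let an exact group $G$ act on $A$. Suppose that $G$ is abelian, or that $A$ is separable and every non-central element of $G$ is residually properly outer. Then $A\rtimes_rG$ is s.p.i. if and only if $A\subseteq A\rtimes_rG$ has (D).

For separable nuclear algebras, s.p.i. is equivalent to $\mathcal O_\infty$-stability (see [KR2] and [KS2, §3]). So every crossed product of a separable nuclear $\mathcal O_\infty$-stable algebra by a countable amenable group is $\mathcal O_\infty$-stable. Combined with [OA], Theorem 1.2 also confirms the suggestion of Pasnicu and Phillips for reduced crossed products by exact groups. None of our proofs uses [OA].

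Section 8 shows that exactness cannot be omitted from Theorem 1.2. It also shows that outerness cannot be omitted from the theorem of [KS1] for metabelian groups.

The proofs do not describe the ideals of the crossed product. Instead, §3 gives a criterion that asks only for a uniformly good piece of each subquotient. Sections 4–7 verify this criterion.

## 2. Tools and notation

We write $\langle b\rangle$ for the ideal generated by $b$. For a subgroup $H\le G$, let $E_H:A\rtimes_rG\to A\rtimes_rH$ be the canonical expectation. If $I$ is an ideal, so is $\overline{E_H(I)}$. The set $E_H(I_+)$ is dense in its positive cone, because it is closed under sums and under $y\mapsto x^*yx$ for $x\in A\rtimes_rH$.

We use the following known facts.

**(F1)** If $a,b\ge0$ and either $\|a-b\|<\varepsilon$ or $a\le b$, then $(a-\varepsilon)_+=r^*br$ for some contraction $r$ [KR2, Lemma 2.2; KS1, Remarks 2.1].

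**(F2)** Let $\theta_1,\dots,\theta_n$ be properly outer automorphisms of a separable algebra $A$, let $a_i\in A$, and let $\varepsilon>0$. Every nonzero hereditary subalgebra contains a positive $q$ of norm one with $\|qa_i\theta_i(q)\|<\varepsilon$ for all $i$ [OP, Theorem 6.6, Lemma 7.1].

**(F3)** Let $\varphi$ be a pure state of $A$, let $x_1,\dots,x_n\in M(A)$, and let $\varepsilon>0$. There is $q\in A_+$ of norm one with $\|q(x_i-\varphi(x_i))q\|<\varepsilon$ for all $i$ [AAP].

**(F4)** An automorphism at distance less than $2$ from the identity is the exponential of a \*-derivation [KaR]. Every \*-derivation of a separable C\*-algebra is inner in its local multiplier algebra [Pe].

**(F5)** A countable exact group $G$ acts amenably on some compact metrizable space $Y$. That is, there are finitely supported maps $m_n:G\to C(Y)_+$ with $\sum_hm_n(h)=1$ and
$$\Big\|\sum_h|\alpha_g(m_n(g^{-1}h))-m_n(h)|\Big\|\to0\qquad(g\in G).$$
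For every $G$-algebra $D$, the full and reduced crossed products of $D\otimes C(Y)$ agree [BO, §§4.3, 5.1].

**(F6)** Subgroups of exact groups are exact, and their reduced twisted group algebras are exact. If $C$ is exact and $Q\subseteq C$ is an ideal, then the kernel of $D\otimes C\to D\otimes(C/Q)$ is $D\otimes Q$ for every $D$. This follows from Kirchberg's theorem that exact algebras are locally reflexive [BO, Chapters 9, 10].

For positive contractions, write $f\lhd e$ if $ef=f$. For a positive contraction $q$ and $n\geq0$, put $q_{[n]}=\chi_n(q)$. Here $\chi_n$ is $0$ on $[0,1-2^{-n}]$, is $1$ on $[1-2^{-n-1},1]$, and is linear in between. Then $q_{[n+1]}\lhd q_{[n]}$, and $f\lhd q$ implies $f\lhd q_{[n]}$. Since $q_{[0]}=\min(2q,1)$,
$$\|q_{[0]}cq_{[0]}\|\le4\|qcq\|,\qquad\text{and}\qquad q_{[0]}x=x\ \text{ for }x\in\overline{q_{[1]}B}. \tag{2}$$

## 3. A criterion for strong pure infiniteness

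**Theorem 3.1.** Let $B$ be a C\*-algebra. Suppose that for all ideals $J\subsetneq I$ there is an ideal $J'$, with $J\subsetneq J'\subseteq I$, that has the following property.

**(L)** Let $a\in I_+$ generate $I$, let $c\in J'_+$, let $F\subseteq\tilde B$ be finite, and let $\eta>0$. Then there are $x_1,x_2\in\overline{aB}$ such that
$$x_1^*x_1-c,\qquad x_1^*hx_2,\qquad x_1^*hx_1-x_2^*hx_2\qquad(h\in F)$$
all have norm less than $\eta$ in $B/J$.

Then $B$ is s.p.i.

The second copy $x_2$ allows us to cut $x_1$ out of a hereditary subalgebra while keeping the ideal it generates. The next lemma makes this precise.

**Lemma 3.2.** Let $b\in B_+$, $x_1,x_2\in B$ and $M,\eta>0$. Put
$$q=\big(b(1-Mx_1x_1^*)b\big)_+,\qquad b'=bq^2b,\qquad\gamma=M(M\eta^2+\eta).$$

(a) $\|x_1^*y\|\le M^{-1/2}\|y\|$ for all $y\in\overline{b'B}$.

(b) If $\|x_1^*b^2x_2\|\le\eta$ and $\|x_1^*b^4x_1-x_2^*b^4x_2\|\le\eta$, then $\|b+\langle b'\rangle\|^4\le\gamma$.

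(c) If $x_2\in\overline{bB}$, $\|x_1^*x_2\|\le\eta$, $\|x_1^*x_1-x_2^*x_2\|\le\eta$ and $\gamma<1$, then $\langle b'\rangle=\langle b\rangle$.

*Proof.* For $y=bqr$ we have $y^*(1-Mx_1x_1^*)y=r^*q^3r\ge0$. This gives (a).

Now work in $B/\langle b'\rangle$. There $bq=0$, so $q^2=b(1-Mx_1x_1^*)bq=0$. Hence $b^2\le Mbx_1x_1^*b$, and
$$\|z\|^2\le M\|x_1^*z\|^2\qquad(z\in\overline{bB}).$$
For (b), taking $z=b^2x_2$ gives $\|b^2x_1\|^2\le M\eta^2+\eta$. Taking $z=b^2$ then gives $\|b\|^4\le\gamma$. For (c), taking $z=x_2$ gives $\|x_1\|^2\le M\eta^2+\eta$. Taking $z=b$ then gives $\|b\|^2\le\gamma\|b\|^2$, so $b=0$ in the quotient. ∎

*Proof of Theorem 3.1.* Fix $I$. Call an ideal $J\subseteq I$ *small in $I$* if the following holds. For every $a\in I_+$ generating $I$, and all $b\in B_+$, $c\in J_+$ and $\varepsilon>0$, there are $x\in\overline{aB}$ and a positive $b'\in\overline{bBb}$ with
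$$\|x^*x-c\|<\varepsilon,\qquad\|b+\langle b'\rangle\|<\varepsilon,\qquad\|x^*y\|\le\varepsilon\|y\|\quad(y\in\overline{b'B}). \tag{3}$$
The zero ideal is small, and so is the closed union of a chain of small ideals. Let $J$ be a maximal small ideal. Suppose $J\ne I$. We show that the ideal $J'$ in (L) is small, which is a contradiction.

Let $a,b,\varepsilon$ and $c\in J'_+$ be given. Choose $M$ with $M^{-1/2}(1+2\sqrt{\|c\|+1})<\varepsilon/4$. Then choose $\eta<\varepsilon/4$ with $\gamma<\min(1,\varepsilon^4)$. Apply (L) with $F=\{1,b^2,b^4\}$.

Let $j$ be far out in a quasicentral approximate unit of $J$. Replace $x_i$ by $x_i(1-j)^{1/2}$, and put $c_0=j^{1/2}cj^{1/2}\in J_+$. The estimates of (L) involving $h$ now hold in $B$ itself, and
$$\|x_1^*x_1+c_0-c\|<\eta.$$

Apply Lemma 3.2 to $a$ and to $b$. We obtain $a'$ and $b'$ with $\langle a'\rangle=I$ and $\|b+\langle b'\rangle\|<\varepsilon$. Some finite sum $\sum r_ib's_i$ is at distance less than $\varepsilon$ from $b$. So there is a positive $\delta<\min(1,\varepsilon/4)$ such that, for every ideal $K$,
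$$\|b'+K\|<\delta\ \Longrightarrow\ \|b+K\|<\varepsilon.$$

Apply smallness of $J$ to $(a',b',c_0,\delta)$ to obtain $x_0\in\overline{a'B}$ and $b''$. Put $x=x_1+x_0$. By Lemma 3.2(a),
$$\|x^*x-c\|\le\eta+\delta+2M^{-1/2}\|x_0\|<\varepsilon,$$
and $\|x^*y\|\le(M^{-1/2}+\delta)\|y\|$ for $y\in\overline{b''B}$. Also $\|b+\langle b''\rangle\|<\varepsilon$. Thus $J'$ is small, and the contradiction shows that every ideal is small in itself.

Finally, let $a,b\in B_+$. Take $x,b'$ as in (3), with $I=\langle a\rangle$ and $c=a^2$. Then $(b-\varepsilon)_+\in\langle b'\rangle$. Since $\langle b'\rangle$ is small in itself, there is $y\in\overline{b'B}$ with $\|y^*y-(b-\varepsilon)_+^2\|<\varepsilon$. Moreover $\|x^*y\|\le\varepsilon\|y\|$. Approximate $x$ by an element $as$ and $y$ by an element $bt$. As $\varepsilon$ is arbitrary, $B$ is s.p.i. ∎

## 4. Many copies of one compression

In §§4–6, $A$ is separable, $G$ is countable and exact, and $B=A\rtimes_rG$. We treat two cases together.

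- **Case I.** $A$ is s.p.i. Put $\Gamma=\{1\}$.
- **Case II.** $A\subseteq B$ has (D), and every non-central element of $G$ is residually properly outer. Put $\Gamma=G$.

Let $B_0=A\rtimes_r\Gamma$. For $f\lhd e$ in $A$, and for a positive contraction $q\in A$, put
$$T(e,f)=\{t\in\overline{eB_0}:t^*t=f^2\},\qquad T(q)=T(q_{[1]},q_{[2]}).$$
These sets consist of contractions, and $f\in T(e,f)$. Since $2f(e^2-\tfrac12)_+f=f^2$, (F1) gives the following normalization.

**(N)** If $x\in\overline{eB_0}$ and $\|x^*x-e^2\|<1/2$, then $xr\in T(e,f)$ for some $r\in B_0$ with $\|r\|\le\sqrt2$.

**Lemma 4.1.** Let $f_i\lhd e_i$ in $A$ for $i=1,\dots,n$, let $F\subseteq B$ be finite, and let $\varepsilon>0$. There are $x_i\in T(e_i,f_i)$ with $\|x_i^*cx_j\|<\varepsilon$ for all $i\ne j$ and $c\in F$.

*Proof.* In Case I we may assume that $F$ consists of monomials. For $c=c_0u_g$, (1) then has solutions in $A$: solve it for $a_1,\alpha_g(a_2),c_0$, and apply $\alpha_g^{-1}$ to the second solution. In Case II, (1) has solutions in $B_0$ for every $c$.

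To meet a single condition $(i,j,c)$, solve (1) for $e_i^2,e_j^2,e_ice_j$ and apply (N) to $e_is_i$ and $e_js_j$. Take $x_l=f_l$ for the other indices.

Now induct on the number of conditions. Meet all but one of them with $x_l'\in T((e_l)_{[0]},(e_l)_{[1]})$. If $(i,j,c)$ is the remaining condition, meet $(i,j,x_i'^*cx_j')$ with $x_l''\in T((e_l)_{[2]},f_l)$. In Case I, $x_i'^*cx_j'$ is again a monomial, so this is possible. The products $x_l=x_l'x_l''$ lie in $T(e_l,f_l)$ and meet all the conditions. ∎

**Proposition 4.2.** Let $f\lhd e$ in $A$, let $F\subseteq B$ be finite, and let $m\in\mathbb N$ and $\varepsilon>0$. There are $S_1,\dots,S_m\in B$ with $S_1\in T(e,f)$ and
$$\|S_i^*cS_j-\delta_{ij}S_1^*cS_1\|<\varepsilon\qquad(c\in F).$$

*Proof.* Fix a positive $\eta<\min(\varepsilon,1)/20$. Call a positive contraction $k\in A$ *good* if there are $y_1,\dots,y_m\in\overline{eB_0}$ with
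$$\|k(y_1^*y_1-1)k\|<\eta,\qquad\|k(y_i^*cy_j-\delta_{ij}y_1^*cy_1)k\|<\eta\quad(c\in F). \tag{4}$$
Consider the ideal of $B_0$ generated by all $k_{[2]}$ with $k$ good. Let $K$ be its intersection with $A$; this is a $\Gamma$-invariant ideal.

*Step 1: $e\in K$.* Suppose not. We construct a good $k$ with $\|k+K\|=1$, contradicting $k_{[2]}\in K$. The $y_i$ will be contractions, and the construction works for any tolerance. So we may assume that $F$ consists of monomials.

Choose a positive contraction $q\in\overline{eAe}$ with $\|q+K\|=1$. In Case II we also arrange that $\|qcq\|<\eta/8$ for every $c\in F$ of non-central degree. To do this, apply (F2) in $A/K$ and lift the result to a positive contraction $q'\in\overline{eAe}$. Then take $q=q'(1-j)q'$, with $j$ far out in an approximate unit of $K$.

Let $\varphi$ be a pure state of $A$ that vanishes on $K$ and satisfies $\varphi(q)=1$. Let $p\in A^{**}$ be its support, a minimal projection. Let $\mathcal O$ be the set of equivalence classes of the representations $\pi_\varphi\circ\alpha_h$, $h\in\Gamma$.

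We claim that $q_{[2]}$ has infinite rank in $\bigoplus_{\pi\in\mathcal O}\pi$. The lower semicontinuous trace $\tau=\sum_{\pi\in\mathcal O}\operatorname{Tr}\circ\pi$ on $A_+$ is $\Gamma$-invariant. It therefore extends, through the canonical expectation, to a $[0,\infty]$-valued trace on $B_0$. For any $n$, Lemma 4.1 gives $x_1,\dots,x_n\in T(q_{[3]},q_{[4]})$ so nearly orthogonal that $\sum x_ix_i^*\le2q_{[2]}$. Thus
$$n\le n\,\tau(q_{[4]}^2)\le2\tau(q_{[2]}),$$
which proves the claim.

We can therefore choose minimal projections $p_1,p_2,\ldots\in A^{**}$, each belonging to a class in $\mathcal O$, such that
$$q_{[1]}p_i=p_i,\qquad p_icp_j=0\quad(i\ne j,\ c\in F).$$
Indeed, we choose each $p_i$ under the range projection of $q_{[2]}$. It need only be orthogonal to the finitely many elements $cp_jc^*$ and $c^*p_jc$ with $j<i$. Each of these is a multiple of a minimal projection of $A^{**}$.

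By Kadison transitivity there are unitaries $w_i\in\tilde Au_{h_i}$, with $h_i\in\Gamma$, such that $w_ipw_i^*=p_i$. Put $y_i=q_{[1]}w_i$. Then $py_i^*y_ip=p$, and $py_i^*cy_jp=0$ for $i\ne j$.

Suppose that the degree $g$ of $c$ commutes with $\Gamma$. Then the elements $py_i^*cy_ip$ form a bounded sequence in $pA^{**}u_gp$, a space of dimension at most one. After passing to a subsequence, they are within $\eta$ of each other. For the remaining $c\in F$, (2) gives $\|y_i^*cy_i\|<\eta/2$. So (4) holds with $p$ in place of $k$.

Let $L=\{a\in A:\varphi(a^*a)=0\}$, and let $(j_\lambda)$ be an approximate unit of $L\cap L^*$. For $x\in B$,
$$\lim_\lambda\|(1-j_\lambda)x(1-j_\lambda)\|=\operatorname{dist}\big(x,\overline{BL+L^*B}\big)=\|pxp\|.$$
The second equality holds because this subspace has weak\* closure $B^{**}(1-p)+(1-p)B^{**}$. Since $qp=p$, the element $k=q(1-j_\lambda)q$ is good for large $\lambda$. As $\varphi(k)=1$, we have $\|k+K\|=1$. This proves Step 1.

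*Step 2: gluing.* By Step 1 there are good elements $k^1,\dots,k^n$, with repetitions allowed, and $r_l\in B_0$ such that
$$\Big\|\sum_lr_l^*(k^l_{[2]})^2r_l-e^2\Big\|<\eta.$$
Let $y_i^l$ witness (4) for $k^l$. For $x_l\in T(k^l)$, put $S_i'=\sum_ly_i^lx_lr_l$. By Lemma 4.1, we can choose the $x_l$ so that all terms with $l\ne l'$ in $S_i'^*cS_j'$ and $S_1'^*S_1'$ are as small as we wish.

The column $(x_lr_l)_l$ has squared norm less than $2$. So (2) and (4) give
$$\|S_i'^*cS_j'-\delta_{ij}S_1'^*cS_1'\|<9\eta,\qquad\|S_1'^*S_1'-e^2\|<10\eta.$$
Take $r$ from (N) for $S_1'$, and put $S_i=S_i'r$. ∎

Proposition 4.2 gives no control over which element $S_1\in T(e,f)$ occurs. We therefore need a lower bound for $t^*bt$ that is uniform in $t$. This is the purpose of the next two sections.

## 5. The use of exactness

The next lemma is a variant, for exact groups, of Sauvageot's half of the Effros–Hahn theorem [Sa]. Its proof uses Day's convexity argument and the passage from approximately central to central means, familiar from the theory of amenable actions [ABF].

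**Lemma 5.1.** Let $\rho$ be a nondegenerate representation of $B$ on a separable Hilbert space $\mathcal H$. Let $\mathcal N=\rho(A)''$, with the action $\alpha_g=\operatorname{Ad}u_g$.

(a) The inclusion $\mathcal N\subseteq B(\mathcal H)$ and the unitaries $u_g$ define a representation of $\mathcal N\rtimes_rG$.

(b) Let $z_g$, $g\in G$, be central projections of $\mathcal N$ satisfying
$$z_1=1,\qquad z_{g^{-1}}=z_g,\qquad z_gz_h\le z_{gh},\qquad\alpha_h(z_g)=z_{hgh^{-1}}.$$
Then $E(au_g)=\rho(a)z_gu_g$ defines a completely positive contraction $E:B\to B(\mathcal H)$. If $I$ is an ideal with $E(I)=0$, then $\rho(I)=0$.

*Proof.* Take $Y$ and $m_n$ from (F5). Extend $\rho$ to a representation $\tilde\rho$ of $(A\otimes C(Y))\rtimes_rG$ on a separable Hilbert space $\tilde{\mathcal H}\supseteq\mathcal H$. We may assume that $C(Y)\mathcal H$ has dense span. Restriction to $\mathcal H$ is then an isomorphism $\tilde\rho(A)''\to\mathcal N$, and we identify these algebras. We obtain a covariant representation of $\mathcal N\otimes C(Y)$, so (F5) gives (a).

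In the regular representation of $\mathcal N\rtimes_rG$, the map $xu_g\mapsto xz_gu_g$ is Schur multiplication by $[z_{k^{-1}h}]_{h,k}$. At each character of the centre of $\mathcal N$, this matrix is the indicator of an equivalence relation. It is therefore positive with unit diagonal. So $E$ is a completely positive contraction, both on $\mathcal H$ and on $\tilde{\mathcal H}$. We now work on $\tilde{\mathcal H}$.

*An invariant mean.* Let $\mathcal M$ be the von Neumann algebra generated by $\mathcal N$, $C(Y)$ and all $z_gu_g$. Let $\mathcal C$ be its centre. Both algebras are $G$-invariant. Also $z_h\in\mathcal C$, because $z_gz_{ghg^{-1}}=z_gz_h$. Put
$$\mathcal L=\{f\in\ell^\infty(G,\mathcal C):z_gf(gh)=z_gf(h)\text{ for all }g,h\}.$$
This von Neumann algebra is invariant under the action $(g\cdot f)(h)=\alpha_g(f(g^{-1}h))$. Since $\alpha_g$ is trivial on $z_g\mathcal C$, we have $z_g(g\cdot f)=z_gf$ for $f\in\mathcal L$.

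Put $\Phi_n(f)=\sum_hm_n(h)f(h)\in\mathcal M$. By (F5),
$$\|\alpha_g(\Phi_n(f))-\Phi_n(g\cdot f)\|\to0.$$
Hence $\Phi_n(f)$ asymptotically commutes with every $z_gu_g$. It commutes exactly with $\mathcal N$ and $C(Y)$. Its weak\* limit along a fixed free ultrafilter therefore defines an equivariant map $\Phi:\mathcal L\to\mathcal C$.

*Almost invariant densities.* Write $\mathcal C=L^\infty(\Omega,\mu)$, where $\mu$ is the restriction of a faithful normal state of $\mathcal M$. The Radon–Nikodym theorem gives a normal conditional expectation $P:\mathcal M\to\mathcal C$ preserving this state.

Let $\mathcal P$ be the convex set of finitely supported maps $\nu:G\to\mathcal C_+$ with $\sum_h\nu(h)=1$. For $\nu\in\mathcal P$, define $\ell_\nu\in\mathcal L_*$ by $\ell_\nu(f)=\mu(\sum_h\nu(h)f(h))$. For $\nu_n=P\circ m_n$, both $\ell_{\nu_n}$ and $\ell_{g\cdot\nu_n}$ converge pointwise to $\mu\circ\Phi$ along the ultrafilter. By Hahn–Banach, we can replace $(\nu_n)$ by a sequence in $\mathcal P$ with
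$$\|\ell_{g\cdot\nu_n}-\ell_{\nu_n}\|\to0\qquad(g\in G).$$

For almost every $\omega$, the set $H_\omega=\{g:z_g(\omega)=1\}$ is a subgroup. Let $\bar\nu_\omega$ be the probability measure on $H_\omega\backslash G$ obtained by pushing $\nu(\cdot)(\omega)$ forward. The elements of $\mathcal L$ are the bounded measurable functions that are constant on these cosets. Hence
$$\int\big\|(\overline{g\cdot\nu_n})_\omega-(\overline{\nu_n})_\omega\big\|_1\,d\mu(\omega)\to0. \tag{5}$$

*Recovering $\rho$ from $E$.* For $\nu\in\mathcal P$, define positive contractions $\xi(h)\in\mathcal C$ by
$$\xi(h)(\omega)=\nu(h)(\omega)\big/\sqrt{\bar\nu_\omega(H_\omega h)},$$
with $0/0=0$. The map
$$\Theta_\nu(b)=\sum_{h,k}\xi(h)\,u_hE(u_h^*bu_k)u_k^*\,\xi(k)$$
is completely positive. On monomials, $\Theta_\nu(au_g)=\kappa_\nu(g)\tilde\rho(au_g)$, where
$$\kappa_\nu(g)=\sum_{h,k}\xi(h)\,\alpha_g(\xi(k))\,z_{gkh^{-1}}=\Big\langle\sqrt{\bar\nu},\sqrt{\overline{g\cdot\nu}}\Big\rangle.$$
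The inner product is taken pointwise in $\ell^2(H_\omega\backslash G)$.

Since $\kappa_\nu(1)=1$, the map $\Theta_\nu$ is contractive. Also $0\le1-\kappa_\nu(g)\le\frac12\|\bar\nu-\overline{g\cdot\nu}\|_1$ pointwise. So (5) shows that $\Theta_{\nu_n}(b)\to\tilde\rho(b)$ strongly for every $b\in B$.

The algebra $\mathcal C$ commutes with $E(B)$ and is normalized by every $u_g$. We may therefore move the factor $\xi(k)$ to the left in each term of $\Theta_\nu(b)$, replacing it by a translate. If $E(I)$ vanishes on the invariant subspace $\mathcal H$, it follows that $\Theta_\nu(I)$ vanishes there too. Hence $\rho(I)=0$. ∎

## 6. A uniform lower bound

Let $\rho$ be a nondegenerate representation of $B$ on a separable Hilbert space. Let $I$ be an ideal with $\rho(I)\ne0$. We look for $b\in I_+$, a positive contraction $q\in A$, and a positive operator $\beta$ of norm one such that
$$\|\rho(q)\|>\tfrac78,\qquad\|\rho(q)(\rho(b)-\beta)\rho(q)\|<\tfrac1{32}. \tag{6}$$
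This is an open condition on $(b,q)$. The first lemma is modelled on Kirchberg's slice lemma.

**Lemma 6.1.** For an arbitrary action, if $\mathcal N=\rho(A)''$ is a factor, then (6) can be achieved with $\beta\in\mathcal N'$.

*Proof.* Every nonzero ideal $K$ of $\rho(A)$ is weakly dense in $\mathcal N$. So $\rho(A)$ is prime and $M(K)\subseteq\mathcal N$. The norm closure $\mathcal A$ of the directed union of these $M(K)$ is the local multiplier algebra of $\rho(A)$. It is $G$-invariant.

Let $H$ be the set of $g\in G$ for which $\alpha_g|_{\mathcal N}=\operatorname{Ad}v_g$ with a unitary $v_g\in\mathcal A$. This is a normal subgroup. Every $g\notin H$ is properly outer on $\rho(A)$. Otherwise, on some nonzero $\alpha_g$-invariant ideal, $\alpha_g$ would be at distance less than $2$ from an inner automorphism, and (F4) would give $g\in H$.

Lemma 5.1(b), with $z_g=1_H(g)$, gives $b\in I_+$ with $\rho(E_H(b))\ne0$. Let $b_0$ be the image of $E_H(b)$ in $\mathcal A\rtimes_rH$. By Lemma 5.1(a), $\rho$ extends to this algebra.

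Since $\mathcal N$ is a factor, the $v_g$ form a projective representation of $H$. Conjugating the regular representation by $\sum_gv_g\otimes e_{gg}$ shows that
$$\mathcal A\rtimes_rH\cong\mathcal A\otimes C.$$
Here $C$ is the reduced twisted group algebra generated by the unitaries $w_g=v_g^*u_g$. Put $Q=C\cap\ker\rho$. Since $b_0\notin\mathcal A\otimes Q$, (F6) shows that the image of $b_0$ in $\mathcal A\otimes(C/Q)$ is nonzero.

The separable prime algebra $\rho(A)$ has a faithful irreducible representation. It extends faithfully to each $M(K)$, and hence to $\mathcal A$. Some vector state $\varphi$ of this representation therefore satisfies
$$\beta:=\rho\big((\varphi\otimes\mathrm{id})(b_0)\big)\ne0.$$
This operator is positive and lies in $\mathcal N'$. Rescale $b$ so that $\|\beta\|=1$.

Approximate $b$ by a finite sum $\sum a_gu_g$. Then $\beta$ is approximated equally well by $\sum_{g\in H}\varphi(\rho(a_g)v_g)\rho(w_g)$. For $g\in H$, we have $\rho(a_gu_g)=\rho(a_g)v_g\,\rho(w_g)$.

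Approximate the finitely many elements $\rho(a_g)v_g$ inside a single $M(K)$. The state $\varphi$ is pure on $K$. So (F3) gives a positive $q'\in K$ of norm one for which
$$q'\big(\rho(a_g)v_g-\varphi(\rho(a_g)v_g)\big)q'\qquad(g\in H)$$
are all as small as we wish. Inside the hereditary subalgebra generated by $q'_{[1]}$, use (F2) to make the terms with $g\notin H$ small. Lift the resulting element to a positive contraction $q\in A$. By (2), sufficiently good approximations give (6). ∎

**Lemma 6.2.** In Case II, if $\rho$ is irreducible, then (6) can be achieved with $\beta=1$.

*Proof.* Let $Z$ be the centre of $G$. Put
$$A_1=A\rtimes Z,\qquad Q=A_1\cap\ker\rho,\qquad Q'=Q+\overline{E_Z(I)}.$$
Both ideals of $A_1$ are invariant under $\operatorname{Ad}u_G$. Lemma 5.1(b), with $z_g=1_Z(g)$, gives $Q'\ne Q$. The dual action $\theta$ of the compact group $\hat Z$ on $A_1$ commutes with $\operatorname{Ad}u_G$.

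No $\chi\in\hat Z$ satisfies $\theta_\chi(Q')\subseteq Q$. Otherwise $\theta_{\chi^n}(Q')\subseteq Q$ for all $n\ge1$. The powers of $\chi$ accumulate at $1$, so this would give $Q'\subseteq Q$.

For each $\chi$, choose a positive $y\in\theta_\chi(Q')$ with $\|y+Q\|=1$. Then $(y-\frac12)_+\in\theta_{\chi'}(Q')$ for all $\chi'$ in a neighbourhood $U_\chi$ of $\chi$. So the $G$-invariant ideal $\bigcap_{\chi'\in U_\chi}\theta_{\chi'}(Q')$ is not contained in $Q$.

By irreducibility, every $G$-invariant ideal of $A_1$ not contained in $Q$ acts nondegenerately under $\rho$. A finite intersection of such ideals is therefore not contained in $Q$. By compactness of $\hat Z$,
$$\bigcap_{\chi\in\hat Z}\theta_\chi(Q')\not\subseteq Q.$$
This ideal is $\theta$-invariant, so it is generated by its intersection with $A$. Hence there is $a\in A_+\cap Q'$ with $\|\rho(a)\|=1$.

Given $\eta>0$, choose $b\in I_+$ with $\|\rho(E_Z(b)-a)\|<\eta$. Approximate $b$ by a finite sum of monomials. Apply (F2) in the invariant quotient $\rho(A)$, inside the hereditary subalgebra generated by $(\rho(a)-1+\eta)_+$, to make the terms of non-central degree small. For small $\eta$, a lift $q$ of the resulting element satisfies (6) with $\beta=1$. ∎

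For the ideal $I$, fix a countable dense subset $\mathcal D\subseteq I_+$. Fix also a countable dense set $\mathcal Q$ of positive contractions in $A$.

**Lemma 6.3.** In both cases, if $\rho$ is irreducible, there are $b\in\mathcal D$, $q\in\mathcal Q$ and a vector $v$ with
$$\inf_{t\in T(q)}\langle\rho(t^*bt)v,v\rangle>0.$$

*Proof.* Write $f=q_{[2]}$. In Case II, take $(b,q)\in\mathcal D\times\mathcal Q$ from Lemma 6.2. Then $\|\rho(f)\|=1$, and (2) gives $\|\rho(t^*bt-f^2)\|<1/8$ for all $t\in T(q)$. This suffices.

In Case I we have $T(q)\subseteq A$. Let $\mathcal Z$ be the centre of $\rho(A)''$. Let $z_g\in\mathcal Z$ be the largest projection under which $\alpha_g$ acts trivially on $\mathcal Z$. These projections satisfy the hypotheses of Lemma 5.1(b). The associated map $E$ is thus nonzero on $\mathcal D$.

Take the central decomposition $\rho|_A=\int^\oplus\rho_\omega$ into factor representations. The operators $z_gu_g$ commute with $\mathcal Z$, so they are decomposable. For almost every $\omega$, their fibres make $\rho_\omega$ covariant for the subgroup $G_\omega=\{g:z_g(\omega)=1\}$.

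For $b$ in a countable dense graded algebra of finite sums, and almost every $\omega$, we have
$$E(b)_\omega=\rho_\omega(E_{G_\omega}(b)),\qquad\|E(b)_\omega\|\le\|b\|.$$
So almost every $\rho_\omega$ is a representation of the reduced crossed product $A\rtimes_rG_\omega$. The displayed formula then holds for all $b\in\mathcal D$, off a null set.

On a set of positive measure, Lemma 6.1 applies to $\rho_\omega$ and the ideal $\overline{E_{G_\omega}(I)}$. At each such $\omega$, openness of (6) and (2) give $(b,q)\in\mathcal D\times\mathcal Q$ and a positive $\beta\in\rho_\omega(A)'$ of norm one with
$$\|E(t^*bt)_\omega-\rho_\omega(f)^2\beta\|<\tfrac18\qquad(t\in T(q)).$$
Since $\rho_\omega(A)''$ is a factor, $\|\rho_\omega(f)^2\beta\|=1$. As $f\in T(q)$, we conclude that
$$\|E(fbf)_\omega\|\ge\tfrac78,\qquad\sup_{t\in T(q)}\|E(t^*bt-fbf)_\omega\|\le\tfrac14. \tag{7}$$

Condition (7) is measurable in $\omega$, because $T(q)$ is separable. By countability, a single pair $(b,q)$ satisfies it on a set of positive measure. Let $z\in\mathcal Z$ be the corresponding projection.

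Approximate $b$ within $1/16$ by a finite sum of monomials. Shrink $z$, keeping it nonzero, so that for each degree $g$ that occurs either $z\le z_g$ or $z\alpha_g(z)=0$. Then $\|z(\rho(b)-E(b))z\|\le1/8$.

By (7) there is a unit vector $v=zv$ with $\langle E(fbf)v,v\rangle>3/4$. Every $\rho(t)$ with $t\in T(q)$ commutes with $z$. Hence
$$\langle\rho(t^*bt)v,v\rangle\ge\tfrac34-\tfrac14-\tfrac18>0.\qquad∎$$

**Proposition 6.4.** Let $J\subsetneq I$ be ideals of $B$. There are $b\in I_+$, a positive contraction $q\in A$, an element $w\in B/J$ and a nonzero $d\in(I/J)_+$ such that, in $B/J$,
$$w^*t^*btw\ge d\qquad\text{for every }t\in T(q).$$

*Proof.* The pure states of $B/J$ that do not vanish on $I/J$ form a nonempty open subset of the pure state space, which is Polish. For $b\in\mathcal D$, $q\in\mathcal Q$, and $x$ in a countable dense subset of $B/J$, consider the closed set
$$\{\psi\text{ pure}:\psi(x^*t^*btx)\ge1\text{ for all }t\in T(q)\}.$$
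These countably many sets cover the open subset. To see this, apply Lemma 6.3 to the GNS representation of $\psi$, rescale $v$, and approximate it by a vector $\pi_\psi(x)\xi_\psi$. By Baire's theorem, one of the sets contains a nonempty open set $O$. Fix the corresponding $b,q,x$.

Apply (F3) to a state in $O$ and to the finitely many elements defining a basic neighbourhood of it in $O$. Call the resulting element $k$, and put $y=k_{[1]}\ne0$. By (2), if the tolerance is small enough, the pure state $\psi(y\,\cdot\,y)/\psi(y^2)$ lies in $O$ for every pure $\psi$ with $\psi(y^2)>0$.

Therefore $yx^*t^*btxy\ge y^2$ for all $t\in T(q)$. Take $w=xy$ and $d=y^2$. The inequality itself shows that $d\in I/J$. ∎

## 7. Proofs of the main theorems

### Theorems 1.2 and 1.3 for separable $A$ and countable $G$

Necessity of (D) in Theorem 1.3 is clear from §1. For the remaining assertions we verify the hypothesis of Theorem 3.1.

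Given $J\subsetneq I$, take $b,q,w,d$ from Proposition 6.4. Let $J'$ be the preimage of $\langle d\rangle$. Let $a,c,F,\eta$ be as in (L), with $1\in F$. We work in $B/J$.

Choose $\delta>0$ and $r_1,\dots,r_n$ with $\|c-\sum_kr_k^*(d-\delta)_+r_k\|<\eta/3$. For each $t\in T(q)$, (F1) gives a contraction $r(t)$ with $r(t)^*w^*t^*btw\,r(t)=(d-\delta)_+$. Put $y_k(t)=w\,r(t)\,r_k$. Then
$$\Big\|c-\sum_ky_k(t)^*t^*bt\,y_k(t)\Big\|<\frac\eta3,\qquad\sum_k\|y_k(t)\|\le R,$$
where $R>0$ does not depend on $t$.

Since $b\in\langle a\rangle$, there are $v_1,\dots,v_m\in\overline{aB}$ with $\|b-\sum_lv_l^*v_l\|<\eta/(3R^2)$. Apply Proposition 4.2 to $q_{[2]}\lhd q_{[1]}$ and the set $\{v_l^*hv_{l'}:h\in F\}$, with tolerance $\eta/(3m^2R^2)$. We obtain $2nm$ elements $S_{ikl}$, where $i\le2$, $k\le n$, $l\le m$, and $t:=S_{111}\in T(q)$. Put
$$x_i=\sum_{k,l}v_lS_{ikl}\,y_k(t)\qquad(i=1,2).$$
For $h\in F$,
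$$\Big\|x_i^*hx_j-\delta_{ij}\sum_{k,l}y_k(t)^*t^*v_l^*hv_l\,t\,y_k(t)\Big\|\le\frac\eta3.$$
For $h=1$, the double sum is at distance less than $2\eta/3$ from $c$. Lifting the $y_k(t)$ to $B$ gives lifts of $x_1,x_2$ in $\overline{aB}$. This proves (L), so $B$ is s.p.i.

### Removing the countability assumptions

The proof of Lemma 4.1 uses no countability. It shows that solutions of (1) can be chosen with $\|s_i\|^2\le4\|a_i\|/\varepsilon$, as follows. Choose functions $f_i\lhd e_i$ of $a_i$ that vanish on $[0,\varepsilon/4]$ and equal $1$ on $[\varepsilon/2,\infty)$. Put $k_i=\max(a_i,\varepsilon/4)^{-1/2}$. Choose $x_i\in T(e_i,f_i)$ with $x_1^*k_1ck_2x_2$ small, and take $s_i=k_ix_i(a_i-\varepsilon/2)_+^{1/2}$.

With this bound, it suffices to verify (1) on dense sets. We may thus adjoin solutions countably many times. This places any two elements of $A\rtimes_rG$ in a subalgebra $A_0\rtimes_rG_0$, with $G_0$ countable and $A_0$ separable and $G_0$-invariant. For Theorem 1.2 we arrange that $A_0$ is s.p.i., and for Theorem 1.3 that $A_0\subseteq A_0\rtimes_rG_0$ has (D).

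In the nonabelian case of Theorem 1.3, take $A_0=A$, and arrange also that $\alpha(G_0)$ is point-norm dense in $\alpha(G)$. The two groups then have the same invariant ideals, so $G_0$ inherits the outerness hypothesis. In every case $A_0\rtimes_rG_0$ is s.p.i. Hence so is $A\rtimes_rG$. ∎

### Proof of Theorem 1.1

The algebra $A\rtimes_rG$ is a reduced twisted crossed product of $A\rtimes_rN$ by $G/N$ [Be]. After tensoring with the compact operators $\mathcal K$, it becomes an ordinary reduced crossed product [PR]. Strong pure infiniteness is invariant under stable isomorphism [KR2, §5]. So Theorem 1.2 gives the implication
$$A\rtimes_rN\text{ s.p.i. and }G/N\text{ exact}\ \Longrightarrow\ A\rtimes_rG\text{ s.p.i.} \tag{8}$$
Case 2 now follows from Theorem 1.3, and case 3 from [KS1, Theorem 1.1].

For case 1, choose an abelian normal subgroup $N_0$ of finite index in $N$. It suffices to show that the action of $N_0$ is separating. Theorem 1.3 and two applications of (8) then finish the proof.

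For $a\in A_+$, let $\Lambda(a)$ be the set of cosets $\gamma\in N/N_0$ for which there are monomials $r$, with degree in $\gamma$, making $\|r^*ar-a\|$ arbitrarily small. This set contains the identity. It is closed under products, as one sees by choosing the right factor first. So it is a subgroup of the finite group $N/N_0$.

Let $a_1,a_2,c,\varepsilon$ be given. For each $\gamma\in\Lambda(a_i)$, fix such a monomial $r_{i,\gamma}$ with error less than $\varepsilon/2$. Now solve (1) by monomials $s_1,s_2$ with degrees in $N$ and with a tolerance $\delta$. If $\delta$ is small enough, the coset $\gamma_i$ of the degree of $s_i$ lies in $\Lambda(a_i)$. For small enough $\delta$, the monomials $s_ir_{i,\gamma_i^{-1}}$ also solve (1) with tolerance $\varepsilon$. Their degrees lie in $N_0$. ∎

## 8. Limits of the theorems

**Example 8.1 (outerness cannot be dropped for metabelian groups).** Let $\mathbb Z$ act on $A=M_{2^\infty}\otimes\mathcal K$ by a trace-scaling automorphism. Comparison of projections by the trace shows that this action is $1$-majorizing in the sense of [KS1]. It is therefore separating [KS1, Proposition 6.6].

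Let $G=L\rtimes\mathbb Z$ be the lamplighter group, where $L=\bigoplus_{\mathbb Z}\mathbb Z/2$, and let it act through $\mathbb Z$. This action is exact and separating, and every $g\notin L$ is residually properly outer. We have
$$A\rtimes G\cong\big(A\otimes C(\{0,1\}^{\mathbb Z})\big)\rtimes\mathbb Z.$$
The sequences containing exactly one $1$ form a locally closed free orbit. This orbit gives the AF subquotient $A\otimes\mathcal K$, so $A\rtimes G$ is not purely infinite.

Thus the centre cannot be replaced by an abelian normal subgroup in Theorem 1.3. Taking $N=\mathbb Z$ shows that normality is needed in Theorem 1.1. I do not know whether case 1 of Theorem 1.1 extends to nilpotent groups.

**Example 8.2 (exactness cannot be dropped from Theorem 1.2).** We use a ghost projection in the style of [HLS]. Let $G$ be a finitely generated group whose Cayley graph contains an expander sequence $(X_n)$ [Os]. Put $C=C_r^*(G)$, $\mathcal H=\bigoplus_n\ell^2(X_n)$, and
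$$A=B(\mathcal H)\otimes1+\mathcal K\otimes\mathcal O_2.$$
This extension of the Calkin algebra by $\mathcal K\otimes\mathcal O_2$ is purely infinite [KR1, Theorem 4.19]. It has real rank zero, since the ideal and the quotient do and the ideal has trivial $K_1$. Hence it is s.p.i. [KR2, §6]. Let $G$ act trivially, so that $A\rtimes_rG=A\otimes C$.

Define projections
$$p_n=\frac1{|X_n|}\sum_{g,h\in X_n}e_{gh}\otimes\lambda_{gh^{-1}},\qquad p=\bigoplus_np_n.$$
Conjugate the direct sum of the graph Laplacians by the diagonal unitary $\sum e_{gg}\otimes\lambda_g$. The result lies in the algebraic tensor product of $B(\mathcal H)$ and $C$. Its spectral projection at the isolated point $0$ is $p$. So $p\in B(\mathcal H)\otimes C$.

Every Fourier coefficient of $p$ is compact. Hence $(\varphi\otimes\mathrm{id})(p)=0$ for every state $\varphi$ vanishing on $\mathcal K$. Since $\varphi\mapsto(\varphi\otimes\mathrm{id})(p)$ is weak\*-to-norm continuous on states,
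$$\varepsilon_m:=\sup_{\|\xi\|\le1}\|(\xi^*\otimes1)p_m\|\to0.$$
By passing to a subsequence of the graphs, we may assume that $\sum_{n<m}|X_n|\varepsilon_m<\infty$.

For $a\in B(\mathcal H)$ and $c\in C$, we have $\|p_n(a\otimes c)p_m\|\le|X_n|\varepsilon_m\|a\|\|c\|$. So $p(a\otimes c)p$ is block diagonal modulo $\mathcal K\otimes C$. Now consider the quotient
$$(A\otimes C)/(\mathcal K\otimes\mathcal O_2\otimes C)\cong(B(\mathcal H)\otimes C)/(\mathcal K\otimes C).$$
Its corner at $p$ is nonzero and embeds unitally in $\ell^\infty(C)/c_0(C)$. This corner therefore has a tracial state, and $A\rtimes_rG$ is not purely infinite. The suggestion of Pasnicu and Phillips thus fails for some non-exact groups.
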